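\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Riesz projectors and Vaisman deformations\\[2mm]
of LCK manifolds with potential}\\[4mm]
Claude. Autonomous unpublished manuscript
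\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
Ornea and Verbitsky proved that a compact locally conformally K\"ahler
(LCK) manifold with potential, of dimension at least 3, deforms to a
Vaisman manifold. We give a short proof which starts from the definition
and quotes no result of LCK geometry, not even the embedding theorem into
Hopf manifolds. The Riesz projectors of the deck transformation give both
a linearization of the K\"ahler covering and weighted homogeneous
equations for it. The deformation and the Vaisman metric are then
explicit. We also determine in which sense the deformation is small: the
deck transformation moves arbitrarily little, but an example shows that
the Kuranishi family need not contain Vaisman manifolds near its centre.
\end{minipage}
}

\section{Introduction}

This note concerns the relation between two classes of compact complex
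manifolds. All manifolds are connected, and dimensions are complex.

\begin{definition}
A Hermitian form $\omega$ is {\bf locally conformally K\"ahler (LCK)} if
$d\omega=\theta\wedge\omega$ for some closed 1-form $\theta$, its
{\bf Lee form}. It is {\bf Vaisman} if, in addition, $\theta$ is non-zero
and parallel for the Levi-Civita connection.
\end{definition}

\begin{definition}\label{potential}
A compact complex manifold $M$ is {\bf LCK with potential} if it has a
$\Z$-covering $\tilde M$ carrying a smooth strictly plurisubharmonic
function $\psi>0$ such that $\psi\circ\gamma=c\,\psi$, where $\gamma$
generates the deck group and $0<c<1$ is a constant.
\end{definition}

The LCK form is $\psi^{-1}dd^c\psi$. Since $M$ is compact, the map
$\psi:\tilde M\to(0,\infty)$ is proper. By a {\bf linear contraction} we
mean an operator $A\in GL(N,\C)$ whose eigenvalues have modulus less
than 1. It defines the {\bf Hopf manifold}
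$H_A=(\C^N\setminus 0)/\langle A\rangle$.

Ornea and Verbitsky proved that an LCK manifold with potential of
dimension at least 3 can be deformed to a Vaisman manifold
(\cite[Theorem 2.1]{OV2}; see also \cite[\S 16.3]{OV6}). Their argument
has three parts.

\smallskip
(1) The manifold embeds in some $H_A$ (\cite{OV1}). In the later proof
\cite{OV4} of this theorem, one fills in $\tilde M$ to a Stein space and
shows that only one point was added. One then shows that the
$\gamma$-finite functions are dense, first in the adic topology at that
point and then uniformly on compact sets, and approximates an embedding
by such functions.

(2) The semisimple part of $A$ preserves $\tilde M$. This is obtained from
the Jordan--Chevalley decomposition on the finite-dimensional quotients of
the local ring at the origin, by passing to the completion.

(3) Diagonal Hopf manifolds are Vaisman, and so are their submanifolds.
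These two facts are quoted from earlier work.
\smallskip

We replace (1) and (2) by two observations on the compact operator
$f\mapsto f\circ\gamma$. First, $\gamma^{-1}$ is Lipschitz, so two orbits
of $\gamma$ cannot approach each other faster than a fixed geometric
progression $r^k$. It follows that the finitely many root spaces with
eigenvalues of modulus at least $r$ already give an embedding. Second, a
Riesz projector, applied to an equation of the image, returns a weighted
homogeneous polynomial equation. No density theorem, local algebra or
theory of algebraic groups is needed. Part (3) becomes a direct
computation.

The operator itself, and the idea of applying the Riesz--Schauder theorem
to it, come from \cite{OV4}. It was used again in \cite{OV5} to prove that
$\tilde M$ is algebraic. Weighted homogeneity of singularities with a
contracting automorphism was proved by Favre and Ruggiero \cite{FR} for
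normal surfaces and by Morvan \cite{Mo} in general. Morvan uses the
Poincar\'e--Dulac normal form, and groups monomials as we do in Step 3.
The family $SU^t$ in Step 4 is that of \cite[\S 16.3]{OV6}, and the metric
in Step 5 is the known one on diagonal Hopf manifolds (\cite{GO,KO,OV3}).
What is new here, to our knowledge, is the pair of shortcuts just
described and the example in Section \ref{example}.

Besides the theorems of Montel and Remmert--Stein for complex spaces
(\cite[Ch.~V, \S 6]{GR}, \cite[Ch.~II, \S 8.2]{De}), the proof uses two
classical results. The first is also the starting point of (1).

\begin{theorem}\label{filling}
(\cite[Theorem 3, p.~245]{R2}, \cite[Proposition 3.2]{AS}; see also
\cite[\S\S 1, 3]{MD})
Let $Y$ be a complex manifold, $\dim Y\geq 3$, with a smooth proper
strictly plurisubharmonic function $\psi:Y\to(0,\infty)$. Then $Y$ is the
complement of a compact set $K$ in a connected normal Stein space $X$, in
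which the sets $K\cup\{\psi<a\}$, $a>0$, are open and relatively compact.
\end{theorem}

\begin{remark}\label{extension}
Having finitely many singular points, $X$ is a closed subvariety of some
$\C^m$ (\cite{Na}). Holomorphic functions on $Y$ extend to $X$ by the
Hartogs theorem for normal Stein spaces (\cite[Theorem 6.6]{R1}).
Extending the components of an automorphism of $Y$ and of its inverse, we
see that automorphisms of $Y$ extend to automorphisms of $X$.
\end{remark}

\begin{theorem}\label{riesz}
(Riesz--Schauder; \cite[Ch.~VII]{Co})
Let $T$ be a compact operator on a complex Banach space $B$. For
$\mu\neq0$, the {\bf root space} $B_\mu=\bigcup_k\ker(T-\mu)^k$ is
finite-dimensional. It is the image of a continuous projector $\Pi_\mu$,
the {\bf Riesz projector}, which vanishes on all other root spaces. Given
$r>0$, only finitely many $B_\mu$ with $|\mu|\geq r$ are non-zero, and for
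every $f\in B$ the remainder $q=f-\sum_{|\mu|\geq r}\Pi_\mu f$ satisfies
$\|T^kq\|=o(r^k)$ as $k\to\infty$.
\end{theorem}

\begin{remark}
In \cite{OV2} the deformation is called ``small''. What the proof there
makes small is the change in the operator $A$, and Theorem \ref{main}
includes this conclusion. One could read the word as asserting more,
namely that Vaisman manifolds occur arbitrarily close to $M$ in its
Kuranishi family. We do not prove that, because it is false (Proposition
\ref{counter}). The statement in \cite[\S 16.3]{OV6} omits the word.
\end{remark}

\section{Constructing the Vaisman deformation from Riesz projectors}

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold with potential, $\dim M\geq3$. Then
there is a holomorphic family $\{M_t\}_{t\in\C}$ of compact complex
manifolds such that $M_1\cong M$ and $M_0$ admits a Vaisman metric.

Moreover, given $\epsilon>0$, one can take
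$M_t=Z^\circ/\langle A_t\rangle$, where $Z^\circ$ is a closed submanifold
of $\C^N\setminus0$ independent of $t$, and the $A_t$ are linear
contractions with $\|A_t-A_1\|<\epsilon$ for $|t|\leq1$.
\end{theorem}

\noindent{\bf Proof:}
Steps 1 and 2 linearize $\gamma$, and Step 3 finds homogeneous equations
for $\tilde M$. Steps 4 and 5 write down the family and the metric.

\step{1}
Apply Theorem \ref{filling} and Remark \ref{extension} to $\tilde M$. We
obtain $X=\tilde M\cup K\subset\C^m$, on which $\gamma$ acts with
$\gamma(K)=K$. The open set $\Omega=K\cup\{\psi<1\}$ satisfies
\[
\gamma(\Omega)\Subset\Omega\Subset X,\qquad
\bigcup_{k\geq0}\gamma^{-k}(\Omega)=X .
\]
Let $B$ be the Banach algebra of bounded holomorphic functions on
$\Omega$, and put $Tf=f\circ\gamma$. Then $\|T\|\leq1$, and $T$ is compact
by Montel's theorem. Its root spaces $B_\mu$, $\mu\neq0$, have three
properties.

\smallskip
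(a) Each $f\in B_\mu$ extends to $X$. Indeed, $T$ is invertible on
$B_\mu$, and we put $f=(T^{-k}f)\circ\gamma^k$ on $\gamma^{-k}(\Omega)$.

(b) $B_\mu B_{\mu'}\subset B_{\mu\mu'}$, because the product map
$B_\mu\otimes B_{\mu'}\to B$ intertwines $T\otimes T$ with $T$.

(c) If $|\mu|\geq1$, every $f\in B_\mu$ is constant. Indeed, let $f\neq0$.
The powers of $T$ are bounded, so $|\mu|=1$ and $Tf=\mu f$. Then $|f|$
descends to the compact manifold $M$, and the maximum principle applies.

\step{2}
The map $\gamma^{-1}$ is locally the restriction of a holomorphic map
defined on an open subset of $\C^m$. Hence it is Lipschitz on the compact
set $\overline\Omega$ for the Euclidean distance, and there is
$r\in(0,1)$ such that
\begin{equation}\label{lower}
|\gamma^k(x)-\gamma^k(y)|\geq r^k|x-y|
\qquad (x,y\in\Omega,\ k\geq0).
\end{equation}
Choose a Jordan basis $f_1,\dots,f_N$ for $T$ on
$\bigoplus_{r\leq|\mu|<1}B_\mu$, with $f_j\in B_{\lambda_j}$. The map
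$\Phi=(f_1,\dots,f_N):X\to\C^N$ satisfies
\[
\Phi\circ\gamma=A\Phi,\qquad A=SU,\qquad
S=\diag(\lambda_1,\dots,\lambda_N),
\]
where $U$ is unipotent and commutes with $S$. By rescaling the $f_j$ we
can make $U$ as close to the identity as we wish.

Apply Theorem \ref{riesz} to the $m$ coordinate functions on $\Omega$. By
(c), we get $x=x_0+\Lambda\Phi(x)+q(x)$, with $x_0\in\C^m$ constant,
$\Lambda$ linear, and $\sup_\Omega|q\circ\gamma^k|=o(r^k)$. Therefore
\begin{equation}\label{upper}
\gamma^k(x)=x_0+\Lambda A^k\Phi(x)+o(r^k)
\qquad\text{uniformly on }\Omega .
\end{equation}
If $x,y\in\Omega$ and $\Phi(x)=\Phi(y)$, then \eqref{lower} and
\eqref{upper} give $r^k|x-y|=o(r^k)$, so $x=y$. Similarly, let $v$ be a
tangent vector to $\tilde M\cap\Omega$ with $d\Phi(v)=0$. Then
$|d\gamma^k(v)|\geq r^k|v|$ by \eqref{lower}, while $d\gamma^k(v)=o(r^k)$
by \eqref{upper} and Cauchy's inequality. So $v=0$.

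By equivariance, $\Phi$ is an injective immersion on all of $\tilde M$. It
has no zeros there, since $\Phi(x)=0$ would give
$\Phi(\gamma(x))=\Phi(x)$. It thus induces an injective immersion of the
compact manifold $M$ into $H_A$. Hence $Z^\circ=\Phi(\tilde M)$ is a
closed submanifold of $\C^N\setminus0$, and
$M\cong Z^\circ/\langle A\rangle$.

\step{3}
By the Remmert--Stein theorem, $Z=Z^\circ\cup\{0\}$ is analytic in $\C^N$.
It contains $\Phi(X)$, because the compact set $\Phi(K)=A\Phi(K)$ can
contain only $0$. Choose a polydisc $\Delta$ centred at $0$ in which $Z$
is defined by holomorphic equations. Replacing $\Phi$ by $A^k\Phi$ changes
neither $A$ nor $Z$, and keeps $f_j$ in $B_{\lambda_j}$. We may therefore
assume that $\Phi(\Omega)\Subset\Delta$.

Let $h=\sum_\alpha b_\alpha z^\alpha$ be one of the equations. Write
$h=\sum_\mu h_\mu$, where
\[
h_\mu=\sum_{\lambda^\alpha=\mu}b_\alpha z^\alpha .
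\]
Each $h_\mu$ is a polynomial, since all $|\lambda_j|<1$. The series
$0=h\circ\Phi=\sum_\alpha b_\alpha f^\alpha$ converges in $B$, and
$f^\alpha\in B_{\lambda^\alpha}$ by (b). Applying $\Pi_\mu$ to it, we
obtain
\begin{equation}\label{key}
h_\mu\circ\Phi=0 .
\end{equation}
This holds on $\Omega$, hence on $\tilde M$ by analytic continuation. So
$h_\mu$ vanishes on $Z$.

Put $a_j=-\log|\lambda_j|>0$ and
$R_\tau=\diag(e^{a_1\tau},\dots,e^{a_N\tau})$ for $\tau\in\C$. Then
\[
h_\mu\circ S=\mu\,h_\mu,\qquad h_\mu\circ R_\tau=|\mu|^{-\tau}h_\mu .
\]
Suppose that all the $h_\mu$, for all the equations $h$, vanish at a point
$z\in\C^N$. Then they vanish on the entire curve $\tau\mapsto R_\tau z$.
For $\Re\tau\ll0$ this curve lies in $\Delta$, hence in $Z$. By analytic
continuation it lies in $Z$ for all $\tau$, and so $z\in Z$. Thus $Z$ is
the common zero set of the $h_\mu$. In particular, $S$ and all the
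$R_\tau$ preserve $Z$.

\step{4}
The operator $U=S^{-1}A$ also preserves $Z$. Put $U^t=\exp(t\log U)$. For
$z\in Z$, the polynomial $t\mapsto h_\mu(U^tz)$ vanishes at all integers,
so it is zero. Therefore $U^t$ preserves $Z$ for every $t\in\C$, and we
can define
\[
A_t=SU^t,\qquad M_t=Z^\circ/\langle A_t\rangle .
\]
As $k\to\infty$, we have $A_t^k\to0$ locally uniformly in $t$. Hence
$(z,t)\mapsto(A_tz,t)$ generates a free, properly discontinuous action on
$Z^\circ\times\C$. The quotient maps submersively to $\C$, with fibres
$M_t$. This map is proper, because each orbit of $A_t$ meets the shell
$1\leq|z|\leq\|A_t^{-1}\|$. We have $M_1\cong M$. If $U$ was chosen close
enough to the identity in Step 2, then $\|A_t-A_1\|<\epsilon$ for
$|t|\leq1$.

\step{5}
It remains to put a Vaisman metric on $M_0=Z^\circ/\langle S\rangle$. Each
orbit of the real flow $R_s$ in $\C^N\setminus0$ crosses the unit sphere
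once, transversally. So the equation $|R_{-u(z)}z|=1$ defines a smooth
real function $u$ on $\C^N\setminus0$. The diagonal operators $SR_1$ and
$R_{\sqrt{-1}s}$, for real $s$, are unitary. Hence
\[
u\circ R_\tau=u+\Re\tau,\qquad u\circ S=u-1 .
\]
It follows that $S$ and all the $R_\tau$ preserve the form
\[
\omega_0=e^{-u}\ii\partial\bar\partial e^u
=\ii(\partial\bar\partial u+\partial u\wedge\bar\partial u),
\]
which satisfies $d\omega_0=-du\wedge\omega_0$. The generator
$\xi=\sum a_jz_j\,\partial/\partial z_j$ of $R_\tau$ has $\xi u=\frac12$.
Thus $\iota_\xi\partial\bar\partial u=\bar\partial(\xi u)=0$, and
\begin{equation}\label{dual}
\iota_\xi\omega_0=\tfrac12\ii\bar\partial u .
\end{equation}
By \eqref{dual}, $\omega_0$ is positive on $\xi$, and $\xi$ is orthogonal
to $\ker\partial u$. At points of the unit sphere $\{u=0\}$, the
restriction of $\omega_0$ to $\ker\partial u$ is the Levi form of the
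sphere, which is positive. By invariance, $\omega_0$ is positive
everywhere.

Restrict $\omega_0$ to $Z^\circ$. By Step 3, $\xi$ is tangent to
$Z^\circ$, so $\xi+\bar\xi$ is a Killing field there. By \eqref{dual}, its
metric dual is a non-zero constant multiple of $du$. The tensor
$\nabla du$ is then skew-symmetric as well as symmetric, so it vanishes.
Thus $\omega_0$ descends to an LCK form on $M_0$ whose Lee form $-du$ is
non-zero and parallel.
\hfill$\blacksquare$

\medskip
Ehresmann's theorem now gives the statement on which the topological
applications in \cite{OV2} rest.

\begin{corollary}
A compact LCK manifold with potential, of dimension at least 3, is
diffeomorphic to a Vaisman manifold.
\end{corollary}

\section{LCK manifolds with potential need not be limits of Vaisman
manifolds}\label{example}

This section is not used in the proof of Theorem \ref{main}. It shows that
the meaning of ``small'' there cannot be strengthened to closeness in the
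Kuranishi family. We quote four facts.

\smallskip
(i) Small deformations of a compact LCK manifold with potential are LCK
with potential (\cite{OV1}).

(ii) A compact complex submanifold, of dimension at least 2, of a compact
Vaisman manifold is Vaisman (Tsukada, Verbitsky; see
\cite[Corollary 7.35]{OV6}).

(iii) If $J$ is a contracting $2\times2$ Jordan block, the Hopf surface
$H_J$ has no Vaisman metric (\cite{Be}).

(iv) If the Kodaira--Spencer map of a family over a smooth base is
surjective at a point, then every deformation of that fibre is locally
induced from this family (\cite{KS}).

\begin{proposition}\label{counter}
There is a compact 4-dimensional LCK manifold with potential $M$ such
that, in any deformation of $M$, no fibre sufficiently close to $M$ admits
a Vaisman metric.
\end{proposition}

\noindent{\bf Proof:}
We take a quotient of the cone over a rigid threefold whose only
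infinitesimal symmetry is nilpotent.

\step{1}
Let $Q\subset\mathbb P^4$ be the smooth quadric, viewed as the
Grassmannian of Lagrangian planes in a symplectic space $(\C^4,\sigma)$.
Then $H^0(Q,TQ)=\mathfrak{sp}(4,\C)$ and $H^1(Q,TQ)=0$. Choose independent
vectors $v_1,v_2,v_3\in\C^4$ with $\sigma(v_i,v_j)\neq0$ for $i\neq j$.
The Lagrangian planes containing $v_i$ form a line $\ell_i\subset Q$, with
normal bundle $N_i\cong\calo\oplus\calo(1)$. These three lines are
disjoint. Let $\beta:P\to Q$ be the blow-up of their union.

We have $\beta_*TP=\ker(TQ\to\bigoplus N_i)$, and the higher direct images
of $TP$ vanish. This gives an exact sequence
\[
0\to H^0(P,TP)\to\mathfrak{sp}(4,\C)\to
\bigoplus_i H^0(\ell_i,N_i)\to H^1(P,TP)\to0,
\]
whose middle terms have dimensions 10 and 9. An element
$\nu\in\mathfrak{sp}(4,\C)$ is tangent to all the $\ell_i$ if and only if
$\nu v_i=b_iv_i$ for some numbers $b_i$. In that case $b_i+b_j=0$ for
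$i\neq j$, so all $b_i=0$. Write the span of the $v_i$ as $w^\perp$. The
elements vanishing on it are the multiples of
$\nu_0:x\mapsto\sigma(w,x)w$, which is nilpotent of rank 1. Hence
\[
H^0(P,TP)=\C\nu_0,\qquad H^1(P,TP)=0 .
\]
Also $H^1(P,\calo)=0$, since $P$ is rational.

\step{2}
Choose a very ample line bundle $L$ on $P$, built from $\beta^*\calo(1)$
and the exceptional divisors. The flow of $\nu_0$ lifts algebraically to
$L$. It therefore acts by unipotent linear maps $U^t$ on the cone
$Y\subset H^0(P,L)^*\setminus0$ over $P$. Consider the family
\[
M_{s,t}=Y/\langle sU^t\rangle,\qquad 0<|s|<1,\quad t\in\C .
\]
The manifold $M_{1/2,0}$ has the potential $|z|^2$. By (i), $M_{1/2,t}$ is
LCK with potential for small $t$.

No $M_{s,t}$ with $t\neq0$ is Vaisman. Indeed, since $\nu_0$ has rank 1,
the closure of a general orbit of its flow in $Q$ is a line. Its strict
transform is an invariant curve $\mathbb P^1\subset P$ on which the flow
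is non-trivial. The part of $Y$ over this curve is
$(\C^2\setminus0)/(\Z/d)$, where $d$ is the degree of $L$ on the curve.
For $t\neq0$, the map $sU^t$ lifts to $\C^2$ as a contracting Jordan block
$J$. So $M_{s,t}$ contains a smooth surface which has $H_J$ as a finite
unramified covering, and (ii) and (iii) apply.

\step{3}
The vector bundle $E=TY/\C^*$ on $P$ is an extension of $TP$ by $\calo$.
By Step 1, $H^1(P,E)=0$, and $\mathfrak g=H^0(P,E)$ is the two-dimensional
Lie algebra of the abelian group $\{sU^t\}$. The map
$\pi:M_{1/2,0}\to P$ is a principal elliptic bundle, so
$\pi_*\calo\cong R^1\pi_*\calo\cong\calo$. The tangent bundle of
$M_{1/2,0}$ is $\pi^*E$. The Leray spectral sequence gives
\[
h^1(TM_{1/2,0})\leq h^1(E)+h^0(E)=2 .
\]
By semicontinuity, $h^1(TM_{1/2,t})\leq2$ for small $t$.

The Kodaira--Spencer map of our family at $g=sU^t$ is the composition
\[
\mathfrak g\longrightarrow H^0(Y,TY)/\operatorname{im}(g_*-1)
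=H^1\bigl(\langle g\rangle,H^0(Y,TY)\bigr)\hookrightarrow H^1(TM_{s,t}).
\]
It is injective. Indeed, suppose that $v\in\mathfrak g$ equals
$g_*\eta-\eta$ for a holomorphic vector field $\eta$ on $Y$. Averaging
over the scalars of modulus 1, we may assume that $\eta$ is
$\C^*$-invariant. Then $\eta\in\mathfrak g$, so $g_*\eta=\eta$ and $v=0$.

Fix a small $t_0\neq0$ and put $M=M_{1/2,t_0}$. The Kodaira--Spencer map
at $M$ is bijective. By (iv), every sufficiently small deformation of $M$
is isomorphic to some $M_{s,t}$ with $t\neq0$. By Step 2, it is not
Vaisman.
\hfill$\blacksquare$

\end{document}
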